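# A direct proof of Gröchenig's approximation theorem for sums of Gabor multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröchenig proved a Jackson-type theorem for pseudodifferential operators in weighted Sjöstrand classes. Such an operator is approximated, on every modulation space $M^{p,q}$, by finite sums of shifted Gabor multipliers, at a rate given by the weight. We derive this theorem directly from Moyal's identity. We bound the short-time Fourier transform of the window by a slowly varying function, for which lattice sums are bounded by integrals. The autocorrelation of this function controls both the multiplier sequences and the operators they define. The same two estimates give Gröchenig's characterization of the symbol classes, and they allow two of his hypotheses to be weakened.

## 1. The theorem and its known proof

### Notation

For $z=(z_1,z_2)\in\mathbb R^{2d}$ let $\pi(z)f(t)=e^{2\pi i z_2\cdot t}f(t-z_1)$. Then $\pi(z)\pi(w)$ is a unimodular multiple of $\pi(z+w)$. Brackets are linear in the first argument, and $V_\psi f(z)=\langle f,\pi(z)\psi\rangle$. Put
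$$\varphi(t)=2^{d/4}e^{-\pi|t|^2},\qquad \varphi_z=\pi(z)\varphi,\qquad V=V_\varphi .$$

Let $v>0$ be an even, submultiplicative weight on $\mathbb R^{2d}$, measurable and locally bounded. An example is $v_s(z)=(1+|z|)^s$ with $s\ge0$. Since $1\le v(0)\le v(z)^2$ and $v(z)\le v(z/n)^n$, we have $v\geq1$, and $v$ grows at most exponentially.

The spaces $M^{p,q}$ and $M^1_v$ consist of the $f\in\mathcal S'(\mathbb R^d)$ for which $\|Vf\|_{L^{p,q}}$ and $\|v\,Vf\|_1$, respectively, are finite. We write $M^p=M^{p,p}$.

A symbol $\sigma\in\mathcal S'(\mathbb R^{2d})$ defines $A=\sigma(x,D):\mathcal S\to\mathcal S'$ by
$$\langle Af,h\rangle=\big\langle\sigma,\;h(x)\overline{\hat f(\xi)}\,e^{-2\pi i x\cdot\xi}\big\rangle .$$
Let $j(z_1,z_2)=(z_2,-z_1)$. For $r\in\{1,\infty\}$, the symbol class $M^{\infty,r}_{v\circ j^{-1}}$ has the norm
$$\|\sigma\|_{r,v}=\|Hv\|_{L^r},\qquad H(u)=\sup_{X\in\mathbb R^{2d}}|V_\Phi\sigma(X,ju)| .$$
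The definition in [1] leaves the test function $\Phi$ free. We take the complex Gaussian
$$\Phi(x,\xi)=\varphi(x)\varphi(\xi)e^{-2\pi i x\cdot\xi}.$$
Remark 1 checks that the ordinary Gaussian gives an equivalent norm.

Let $\Lambda\subset\mathbb R^{2d}$ be any lattice. Throughout, $g\in M^1_v$, and the vectors $g_\mu=\pi(\mu)g$, $\mu\in\Lambda$, form a Parseval frame. Thus $f=\sum_\mu\langle f,g_\mu\rangle g_\mu$ for $f\in L^2$. The Gabor multiplier with symbol $b\in\ell^\infty(\Lambda)$ is
$$M_bf=\sum_{\mu\in\Lambda}b(\mu)\langle f,g_\mu\rangle g_\mu .$$
For $\nu\in\Lambda$, $N>0$ and $1\le p,q\le\infty$, define as in [1]
$$a_\nu(\mu)=\langle Ag_\mu,\pi(\nu)g_\mu\rangle,\qquad
E_N(\sigma)=\Big\|A-\sum_{|\nu|\le N}\pi(\nu)M_{a_\nu}\Big\|_{M^{p,q}\to M^{p,q}} .$$
Constants implied by $\lesssim$ depend only on $d,v,\Lambda,g$.

### Statements

The main theorem of [1] is the following. In each part the indicated norm of $\sigma$ is assumed finite.

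**Theorem A** (Gröchenig [1, Theorem 8]).

(i) If $v=1$ and $\sigma\in M^{\infty,1}$, then $E_N(\sigma)\to0$.

(ii) $E_N(\sigma)\lesssim\|\sigma\|_{\infty,v}\sum_{|\nu|>N}v(\nu)^{-1}$.

(iii) $E_N(\sigma)\lesssim\|\sigma\|_{1,v}\,\sup_{|\nu|>N}v(\nu)^{-1}$.

(iv) If $v=v_s$ with $s>2d$, then $E_N(\sigma)\lesssim\|\sigma\|_{\infty,v_s}N^{2d-s}$.

(v) If $v=v_s$, then $E_N(\sigma)\lesssim\|\sigma\|_{1,v_s}N^{-s}$.

We also prove the companion characterization.

**Theorem B.** Let $r\in\{1,\infty\}$. Then $\sigma\in M^{\infty,r}_{v\circ j^{-1}}$ if and only if there are sequences $b_\nu$ with
$$\sigma(x,D)=\sum_{\nu\in\Lambda}\pi(\nu)M_{b_\nu},\qquad \big(v(\nu)\|b_\nu\|_\infty\big)_{\nu}\in\ell^r(\Lambda),$$
where the series converges weakly as a series of operators $\mathcal S\to\mathcal S'$. One may take $b_\nu=a_\nu$, and then the $\ell^r$ norm above is equivalent to $\|\sigma\|_{r,v}$.

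This is [1, Proposition 7], where the case $r=\infty$ carries the extra hypothesis $v^{-1}*v^{-1}\le Cv^{-1}$.

### Previous proofs

The simplest proof of Theorem A known to me is the original one. Its last step, summing the tail of a series, is short, and we keep it. The work lies in its two inputs.

1. **Almost diagonalization of the Gabor matrix.** This is quoted from Gröchenig [2] for $r=1$ and from Gröchenig–Rzeszotnik [3] for $r=\infty$; see [4] for a recent survey. The proof in [2] analyses the symbol with a window built from $g$, namely its Wigner distribution. It therefore needs a modulation space estimate for that distribution [5, Proposition 2.5] and the equivalence of symbol norms for non-smooth windows. It also needs the Wiener amalgam regularity of the short-time Fourier transform on $\mathbb R^{4d}$ [6, Theorem 12.2.1].

2. **Boundedness of Gabor multipliers.** This is deduced from the mapping theorems for the coefficient and synthesis operators between $M^{p,q}$ and sequence spaces [6, §12.2]. For $p\ne q$ and a general lattice, [1] appeals to coorbit theory [7].

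The converse in Theorem B uses, in addition, an auxiliary Gabor frame. Through [2] it also uses the Gröchenig–Leinert theorem on dual windows [8]. Cordero, Gröchenig and Nicola [9] extended the approximation method to Fourier integral operators, with polynomial weights and more regular windows.

### What is new

The contribution is a proof that uses none of the results just listed. The symbol is analysed with one fixed Gaussian, whatever $g$ is, which removes the need for input 1. Operator norms are estimated on continuous phase space, so the sequence spaces of input 2 never appear. The two inputs are replaced by two one-line inequalities, (8) and (9) below, which involve the same function $K$. They treat all $p,q$, all lattices and both symbol classes at once. Inequality (9) also gives the converse in Theorem B.

There are two by-products. Theorem B holds without the extra hypothesis on $v$, and Theorem A(iv) needs only $g\in M^1_{v_{s-2d}}$ (Corollary C).

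The elementary ingredients are known. The expansion along side diagonals is from [1]. Identity (4) is the Gaussian, Kohn–Nirenberg case of the computation in [2, Lemma 3.1]. Smoothing $|Vg|$ with the reproducing formula goes back to [7], and our integral test is an elementary substitute for the amalgam estimates used there.

Apart from basic real analysis, the only result we use without proof is Moyal's identity [6, §§3.2 and 11.2]. For $\psi\in\mathcal S$ with $\|\psi\|_2=1$,
$$\langle f,h\rangle=\int V_\psi f\;\overline{V_\psi h}\qquad(f,h\in L^2,\ \text{ or }\ f\in\mathcal S',\ h\in\mathcal S).\tag{1}$$

## 2. The Gaussian kernel of an operator

A Gaussian integral gives $|\langle\varphi_z,\varphi_w\rangle|=e^{-\pi|z-w|^2/2}$. Hence (1) implies
$$|Vf|\le|Vf|*e^{-\pi|\cdot|^2/2}.$$
In particular $M^{p,q}\subset M^\infty$, by Hölder's inequality. As usual, (1) with $\psi=\varphi$ defines the pairing of $M^\infty$ with $M^1$.

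For a continuous operator $T:\mathcal S\to\mathcal S'$, define its *kernel* and its *envelope* by
$$k_T(w,z)=\langle T\varphi_z,\varphi_w\rangle,\qquad H_T(u)=\sup_z|k_T(z+u,z)| .$$
The envelope is lower semicontinuous, hence measurable. Applying (1) in each argument gives, for $f,h\in\mathcal S$,
$$\langle Tf,h\rangle=\iint k_T(w,z)\,Vf(z)\,\overline{Vh(w)}\,dz\,dw.\tag{2}$$

Formula (2) also gives the usual meaning of $T$ beyond $\mathcal S$. If $H_T\in L^\infty$, it converges absolutely for $f,h\in M^1$ and is the extension by continuity. If $H_T\in L^1$, it converges absolutely for $f\in M^\infty$ and $h\in M^1$, and is the weak\* continuous extension.

Suppose $H_T\in L^1$. Take for $h$ a shifted Gaussian in (2), and apply (1) to $T\varphi_z$. This gives $V(Tf)(w)=\int k_T(w,z)Vf(z)\,dz$, so $|V(Tf)|\le H_T*|Vf|$. By Minkowski's inequality,
$$\|T\|_{M^{p,q}\to M^{p,q}}\le\|H_T\|_1\qquad(1\le p,q\le\infty).\tag{3}$$

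We now compute the envelope of $A=\sigma(x,D)$. Since $\widehat{\varphi_z}(\xi)=e^{-2\pi i z_1\cdot(\xi-z_2)}\varphi(\xi-z_2)$, comparing exponents gives
$$\varphi_w(x)\overline{\widehat{\varphi_z}(\xi)}\,e^{-2\pi i x\cdot\xi}
=e^{2\pi i(w_1-z_1)\cdot z_2}\;e^{2\pi i\,j(w-z)\cdot(x,\xi)}\;\Phi(x-w_1,\xi-z_2).$$
Pairing with $\sigma$ yields $|k_A(w,z)|=|V_\Phi\sigma((w_1,z_2),j(w-z))|$. For fixed $w-z$, the point $(w_1,z_2)$ ranges over all of $\mathbb R^{2d}$. Therefore
$$H_A=H.\tag{4}$$
In particular, (2) defines $a_\nu(\mu)$ for both symbol classes.

## 3. A slowly varying majorant

Let $Q=-Q$ be a closed fundamental parallelepiped of $\Lambda$. Call a measurable function $F\ge0$ *tame* if, for some constant $c$,
$$F(z)\le c\,F(z+y)\qquad(z\in\mathbb R^{2d},\ y\in Q).$$
Averaging over $y\in Q$ and summing over $z\in\Lambda$ gives the **integral test**
$$\sum_{\mu\in\Lambda}F(\mu)\le\frac{c}{|Q|}\int F .$$
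Translation, reflection and convolution with a nonnegative function preserve tameness, with the same constant. A product of tame functions is tame, and the constants multiply. The weight $v$ is tame because it is submultiplicative and locally bounded.

Choose $\beta>0$ so large that $\omega(z)=e^{\beta^2/(2\pi)}e^{-\beta|z|}$ satisfies $\omega v\in L^1$. The function $\omega$ is tame by the triangle inequality. Completing the square shows that $\omega(z)\ge e^{-\pi|z|^2/2}$. Define
$$G=|Vg|*\omega,\qquad K(u)=\int G(z)\,G(z+u)\,dz .$$
Both functions are tame, and $K$ is even. Since $v$ is even and submultiplicative, $Gv$ and $Kv$ are integrable.

The first inequality of Section 2 gives $|Vg|\le G$, so
$$|\langle g_\mu,\varphi_z\rangle|\le G(z-\mu).\tag{5}$$
The integral test gives, uniformly in $z$ and $w$,
$$\sum_\mu G(z-\mu)\,G(w-\mu)\lesssim K(w-z),\tag{6}$$
$$\sum_\mu G(z-\mu)\lesssim1,\qquad\sum_\mu (Kv)(z-\mu)\lesssim1.\tag{7}$$
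In particular $K$ is bounded.

## 4. Proof of Theorem A

In Steps 1–3 we assume only that $H\in L^1$ or $H\in L^\infty$. In either case $H*K$ is bounded.

**Step 1. The multiplier sequences.** By (2), (4) and (5),
$$|a_\nu(\mu)|\le\iint H(w-z)\,G(z-\mu)\,G(w-\mu-\nu)\,dz\,dw=(H*K)(\nu).\tag{8}$$

**Step 2. The operators they define.** Let $b\in\ell^\infty(\Lambda)$. By (5) and (6),
$$|k_{\pi(\nu)M_b}(w,z)|\le\|b\|_\infty\sum_\mu G(z-\mu)\,G(w-\mu-\nu)\lesssim\|b\|_\infty K(w-z-\nu).\tag{9}$$
The same bound and Fubini's theorem show that the series defining $\langle\pi(\nu)M_bf,h\rangle$ converges absolutely for $f\in M^\infty$ and $h\in M^1$, and that it agrees with (2).

**Step 3. The expansion.** The frame expansion of $\varphi_z$ gives $V\varphi_z=\sum_\mu\langle\varphi_z,g_\mu\rangle Vg_\mu$ pointwise. Insert this, and the same formula for $\varphi_w$, into (2):
$$k_A(w,z)=\sum_{\lambda,\mu\in\Lambda}\langle\varphi_z,g_\mu\rangle\,\langle Ag_\mu,g_\lambda\rangle\,\langle g_\lambda,\varphi_w\rangle .$$
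Sums and integrals may be interchanged: with absolute values inside, the total is at most
$$\|H*K\|_\infty\sum_\mu G(z-\mu)\sum_\lambda G(w-\lambda)<\infty$$
by (7) and (8).

Write $\lambda=\mu+\nu$. Replacing both occurrences of $g_\lambda$ by its unimodular multiple $\pi(\nu)g_\mu$ does not change the summand. Summing first over $\mu$ therefore gives
$$k_A=\sum_{\nu\in\Lambda}k_{\pi(\nu)M_{a_\nu}}\qquad\text{pointwise.}\tag{10}$$

**Step 4. The tail.** Suppose now that $H\in L^1$. By (8)–(10), the envelope of $A-\sum_{|\nu|\le N}\pi(\nu)M_{a_\nu}$ is at most a constant times
$$\sum_{|\nu|>N}(H*K)(\nu)\,K(\cdot-\nu).$$
Integrating and using (3), we obtain
$$\boxed{\,E_N(\sigma)\lesssim\sum_{|\nu|>N}(H*K)(\nu).\,}\tag{11}$$
Submultiplicativity gives $v\cdot(H*K)\le(Hv)*(Kv)$. Hence (7) and the integrability of $Kv$ give, respectively,
$$\sum_\nu v(\nu)(H*K)(\nu)\lesssim\|\sigma\|_{1,v},\qquad
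\sup_\nu v(\nu)(H*K)(\nu)\lesssim\|\sigma\|_{\infty,v}.\tag{12}$$

The first bound in (12), inserted in (11), proves (iii). For $v=1$ it shows that the right side of (11) is the tail of a convergent series, which proves (i).

In (ii) there is nothing to prove unless $\sum_\nu v(\nu)^{-1}<\infty$. In that case tameness of $v$ gives $\int v^{-1}\lesssim\sum_\nu v(\nu)^{-1}<\infty$, so $H\le\|\sigma\|_{\infty,v}\,v^{-1}$ is integrable. Now (11) and the second bound in (12) prove (ii).

Parts (iv) and (v) are the cases $v=v_s$ of (ii) and (iii). Indeed, $\sum_{|\nu|>N}v_s(\nu)^{-1}\lesssim N^{2d-s}$ for $s>2d$, and $\sup_{|\nu|>N}v_s(\nu)^{-1}\le N^{-s}$. ∎

## 5. Consequences of the same estimates

**Proof of Theorem B.** Suppose $\|\sigma\|_{r,v}<\infty$. By (8) and (12),
$$\big\|\big(v(\nu)\|a_\nu\|_\infty\big)_\nu\big\|_{\ell^r}\lesssim\|\sigma\|_{r,v}.$$
By (9) and (7), the function $\sum_\nu|k_{\pi(\nu)M_{a_\nu}}|$ is bounded. We may therefore integrate (10) term by term in (2). This gives $A=\sum_\nu\pi(\nu)M_{a_\nu}$ weakly.

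Conversely, suppose $A=\sum_\nu\pi(\nu)M_{b_\nu}$ weakly. Test this identity on $\varphi_z$ and $\varphi_{z+u}$. By (4), (9) and submultiplicativity,
$$H(u)v(u)\lesssim\sum_\nu v(\nu)\|b_\nu\|_\infty\,(Kv)(u-\nu).$$
Integrate if $r=1$, and use (7) if $r=\infty$. In both cases
$$\|\sigma\|_{r,v}\lesssim\big\|\big(v(\nu)\|b_\nu\|_\infty\big)_\nu\big\|_{\ell^r}.\qquad∎$$

Whenever $\sum_\nu\|b_\nu\|_\infty<\infty$, and in particular when $r=1$, (3) and (9) show that the series converges absolutely in operator norm on every $M^{p,q}$.

**Corollary C.** Let $s>2d$. The estimate $E_N(\sigma)\lesssim\|\sigma\|_{\infty,v_s}N^{2d-s}$ holds for every Parseval window $g\in M^1_{v_{s-2d}}$.

*Proof.* Construct $K$ with $v=v_{s-2d}$. The function $H\le\|\sigma\|_{\infty,v_s}v_s^{-1}$ is integrable, and (11) reads
$$E_N(\sigma)\lesssim\int H(u)\sum_{|\nu|>N}K(u-\nu)\,du .$$
By (7), the inner sum is bounded. If $|u|\le N/2$, then every term has $|u-\nu|>N/2$, so (7) bounds the sum by a constant times $N^{2d-s}$. Hence
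$$E_N(\sigma)\lesssim N^{2d-s}\|H\|_1+\int_{|u|>N/2}H(u)\,du\lesssim\|\sigma\|_{\infty,v_s}N^{2d-s}.\qquad∎$$

**Remark 1 (the choice of $\Phi$).** Let $\Psi\in\mathcal S(\mathbb R^{2d})$ with $\|\Psi\|_2=1$. Put
$$S_\Psi(\zeta)=\sup_X|V_\Psi\sigma(X,\zeta)|,\qquad\rho(\zeta)=\int|V_\Phi\Psi(X,\zeta)|\,dX.$$
Identity (1) in dimension $2d$ gives $|V_\Phi\sigma|\le|V_\Psi\sigma|*|V_\Phi\Psi|$. Thus $S_\Phi\le S_\Psi*\rho$, and by symmetry $S_\Psi\le S_\Phi*\rho(-\,\cdot)$. So $\Phi$ and $\Psi$ give equivalent symbol norms whenever $\rho\cdot(v\circ j^{-1})$ is integrable.

If $\Psi$ is a Gaussian, then so is $\rho$, and this holds for every $v$. If $v$ grows at most polynomially, it holds for every $\Psi$.

**Remark 2 (frames that are not Parseval).** It is enough that $g\in M^1_v$ has a dual window $\tilde g\in M^1_v$, so that $f=\sum_\mu\langle f,g_\mu\rangle\tilde g_\mu$ in $L^2$. Keep the window $g$ in $M_b$, and set
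$$a_\nu(\mu)=\langle A\tilde g_\mu,\pi(\nu)\tilde g_\mu\rangle,\qquad G=(|Vg|+|V\tilde g|)*\omega .$$
Then (5) holds for both windows. The middle factor in Step 3 becomes $\langle A\tilde g_\mu,\tilde g_\lambda\rangle$, and the proofs are otherwise unchanged.
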